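\documentclass[twocolumn]{article}
\usepackage{amsmath,bm}
\newcommand{\hs}{\hat{\bm s}}
\newcommand{\hl}{\hat{\bm l}}
\newcommand{\hn}{\hat{\bm n}}
\newcommand{\hk}{\hat{\bm k}}
\newcommand{\hz}{\hat{\bm z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dc}{D_{\rm cat}}

\title{Gradient mechanism of catastrophic relaxation\\ in superfluid $^3$He-B}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this Letter we study the parametric instability of a precessing texture in $^3$He-B in a strong magnetic field. The known surface and bulk increments are both proportional to $\Omega_L^2/\omega_L$. We show that a gradient of the spin direction $\hs$ gives a third increment, proportional to $c|\nabla\hs|$, which depends neither on the field nor on the dipole energy. We calculate it for finite anisotropy of the spin-wave velocity and derive a stability bound for any planar texture. If the orbital vector is along the field and the layer is parallel to the field, the bound is attained by a pair of waves guided along the layer. The critical spin diffusion is then $\Dc=1.07\,c^3\max|\nabla\hs|/\omega_L^2$ for anisotropy $\mu=1/4$, whatever the size of the cell. For the nonwetting layer at a side wall this gives a threshold with no fitting parameter, which replaces the cubic law $1/\Dc\propto\omega_L^3$ in strong fields.
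\end{abstract}

\noindent{\bf Introduction}. This Letter concerns the threshold of catastrophic relaxation, the rapid decay of coherent spin precession seen in $^3$He-B below about $0.4\,T_c$~\cite{Cat}. The decay is attributed to the Suhl instability: the precession pumps pairs of spin waves, which grow once the spin diffusion coefficient $D$ falls below a value $\Dc$.

Surovtsev and Fomin (SF) proposed a bulk mechanism based on the anisotropy $\mu$ of the spin-wave velocity~\cite{SF06}. Bunkov, L'vov and Volovik (BLV) proposed pumping by the dipole energy in the texture near the walls~\cite{BLV1}. Answering Fomin's criticism~\cite{Fcr}, they estimated the threshold by balancing pumping against damping over the whole cell~\cite{BLV2}. Their result,
\begin{equation}\label{cubic}
\Dc^{\rm BLV}=4\bar a\,\Omega_L^2c^2/\omega_L^3\,,
\end{equation}
fits the Cornell data~\cite{Lee} with $\bar a=0.07$. Here $\omega_L$ and $\Omega_L$ are the Larmor and Leggett frequencies and $c$ is the spin-wave velocity. The absence of the SF term from these data, left open in Ref.~\cite{BLV2}, was explained when SF corrected their calculation~\cite{SF09}: the bulk increment is only of order $\mu\Omega_L^2/\omega_L$. SF also argued that the walls matter little for the homogeneously precessing domain (HPD), because the near-wall layers fill a small part of the cell. Thus both existing theories give a cubic law.

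Both theories take the coupling from a locally uniform precession. We show that the gradient of the texture is itself a pump, so that the coupling has the form
\begin{equation}\label{sum}
V=V_\nabla+V_D\,,\quad V_\nabla\sim\mu c|\nabla\hs|\,,\quad V_D\sim\frac{\Omega_L^2}{\omega_L}\,,
\end{equation}
where $\hs$ is the direction of the precessing spin and $V_D$ contains the BLV and SF terms. For a given texture $V_\nabla$ dominates in a strong field. It vanishes for uniform precession, in agreement with Ref.~\cite{SF09} and with the general theorem that a gapped Goldstone mode at rest cannot decay~\cite{Adler}. Parametric decay of a trapped magnon condensate into two waves of the same branch has been observed~\cite{Zav}. The process considered here produces waves of different branches.

The Letter is organized as follows. Sections~1 and 2 derive $V_\nabla$. Section~3 gives the stability bound, and Sec.~4 constructs the mode that attains it. Section~5 applies the result to the near-wall layer, and Sec.~6 compares it with the dipole mechanisms and with experiment.

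\medskip\noindent{\bf 1. The reference state and its perturbations}. We set the susceptibility and the gyromagnetic ratio to unity, so that $\bm H=\omega_L\hz$. In terms of the order parameter, a rotation matrix $R$, define vectors $\bm A_i$ and $\bm M$ by
\[
R^{-1}\partial_iR=\bm A_i\times\,,\qquad R^{-1}(\partial_t+\bm H\times)R=\bm M\times\,.
\]
The spin is $\bm S=R\bm M$. The Leggett equations~\cite{VW} follow from
\begin{equation}\label{L}
{\cal L}=\tfrac12\bm M^2-\tfrac12c^2\big(\bm A_i\cdot\bm A_i-2\mu\tau^2\big)-F_D\,,
\end{equation}
where $\tau=\hat{\bm x}_i\cdot\bm A_i$ and $F_D=\frac2{15}\Omega_L^2({\rm Tr}R-\frac12)^2$. Here $c=c_\parallel$ and $\mu=1-c_\perp^2/c_\parallel^2$. The gradient energy in (\ref{L}) differs from that of Ref.~\cite{SF06} by a total divergence. We allow any $0<\mu<1/3$ and quote numbers for the physical value $\mu\approx1/4$. As in Refs.~\cite{SF06,BLV1,BLV2,SF09}, dissipation is described by scalar spin diffusion; we add $D\nabla^2\bm S$ to $\dot{\bm S}$.

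The reference state is the precessing texture of Ref.~\cite{BLV1},
\begin{equation}\label{R0}
R_0=O(-\omega t)\,R_1(\bm r)\,O(\omega t)\,R_2^{-1}(\bm r)\,,
\end{equation}
where $O$ is a rotation about $\hz$. The spin direction in the rotating frame is $\hs=R_1\hz$, and the orbital vector is $\hl=R_2\hz$. The texture varies on a length $\lambda$, and the frequency shift $\Delta\omega=\omega-\omega_L$ is at most of order $c^2/\omega\lambda^2$. We expand in
\begin{equation}\label{eps}
\eps=\frac{c}{\omega\lambda}\,,\qquad \eps_D=\frac{\Omega_L^2\lambda}{c\,\omega}\,.
\end{equation}
For a given texture both vanish as $1/\omega$. The condition $\eps_D\ll1$ is relaxed in Sec.~6.

Like BLV, we assume that the texture is stable against slow deformations with $k\lambda\lesssim1$, and we study short waves, $k\sim\omega/c$. By $\Dc$ we mean the value of $D$ below which such waves can be amplified by a factor that is unbounded as $\eps\to0$.

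From (\ref{R0}) one has $\bm M=\omega\hl-\Delta\omega R_0^{-1}\hz$, so $\bm M=\omega\hl$ to first order. Also
\begin{equation}\label{A}
\bm A_i=\bar{\bm A}_i+\tfrac12\big(\zeta_i\bm f\,e^{-i\omega t}+{\rm c.c.}\big)\,,\quad |\zeta_i|=|\partial_i\hs|\,.
\end{equation}
Here $\bar{\bm A}_i$ is static, and $\bm f=(1,-i,0)$ in a right-handed frame whose third axis is $\hl$. To see this, write $R_1^{-1}\partial_iR_1=\bm a_i\times$. The time-dependent part of $\bm A_i$ comes from $R_2O(-\omega t)\bm a_i$, and $\partial_i\hs=R_1(\bm a_i\times\hz)$.

Now put $R=R_0\exp(\bm u\times)$. To second order in $\bm u$,
\[
\delta\bm A_i={\cal D}_i\bm u-\tfrac12\bm u\times{\cal D}_i\bm u\,,\quad {\cal D}_i\bm u=\partial_i\bm u+\bm A_i\times\bm u\,.
\]
The same formula holds for $\delta\bm M$, with ${\cal D}_t\bm u=\dot{\bm u}+\bm M\times\bm u$. The quadratic part of (\ref{L}) is therefore
\begin{align}
{\cal L}_2={}&\tfrac12\dot{\bm u}\cdot(\dot{\bm u}+\omega\hl\times\bm u)-\tfrac12c^2(\partial_i\bm u)^2\nonumber\\
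&+\mu c^2({\rm div}\,\bm u)^2-\tfrac12c^2\bm A_i\cdot(\bm u\times\partial_i\bm u)\nonumber\\
&+2\mu c^2\,\bm u\cdot(\hat{\bm x}_i\times\bm A_i)\,{\rm div}\,\bm u\nonumber\\
&+\mu c^2\tau\,\bm u\cdot{\rm curl}\,\bm u\,.\label{L2}
\end{align}
The three terms linear in $\bm A_i$ are of order $(c\omega/\lambda)u^2$. We have dropped the terms quadratic in $\bm A_i$, the corrections to $\bm M$, and the dipole term. They are smaller by a factor $\eps$ or $\eps_D$. Since $\delta\bm S=R_0\dot{\bm u}$, the equation of motion is
\begin{equation}\label{eom}
\ddot{\bm u}+\omega\hl\times\dot{\bm u}+K\bm u-ic^2\bm g\times\bm u=-Dk^2\dot{\bm u}\,,
\end{equation}
where $\bm k=-i\nabla$, $K\bm u=c^2[k^2\bm u-2\mu\bm k(\bm k\cdot\bm u)]$, and
\begin{equation}\label{g}
\bm g=(1-2\mu)k_i\bm A_i+2\mu\big[\hat{\bm x}_i(\bm k\cdot\bm A_i)+\tau\bm k\big]\,.
\end{equation}
The only time-dependent coefficient in (\ref{eom}) is $\bm g$, and it oscillates at the single frequency $\omega$.

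\medskip\noindent{\bf 2. Parametric coupling to the spin gradient}. Free waves with frequencies $\nu_j(\bm k)$ and unit polarizations $\bm e_j(\bm k)=\bm e_j(-\bm k)$ obey
\begin{equation}\label{free}
(K-\nu^2-i\nu\omega\,\hl\times)\bm e=0\,.
\end{equation}
There are three branches: longitudinal ($j=1$), acoustic ($j=2$) and optical ($j=3$). They are ordered as $\nu_2\le\nu_1\le\nu_3$, and $\nu_3>\omega$. Write
\[
\bm u=\sum N_j^{-1/2}\,b_j\bm e_j\,e^{i\bm k\cdot\bm r-i\nu_jt}+{\rm c.c.}
\]
with $N_j=\nu_j+\bm e_j^*\cdot K\bm e_j/\nu_j$. Projecting (\ref{eom}) on a pair $(i,\bm k)$, $(j,-\bm k)$ with $\nu_i+\nu_j=\omega$ gives $\dot b_i=-\gamma_ib_i+Vb_j^*$, and the same with $i\leftrightarrow j$, where
\begin{equation}\label{V}
V=\frac{c^2\,\bm g_+\cdot(\bm e_i^*\times\bm e_j^*)}{\sqrt{N_iN_j}}\,,\qquad \gamma_j=\frac{Dk^2\nu_j}{N_j}\,.
\end{equation}
The coefficient of $e^{-i\omega t}$ in $\bm g$ is $\bm g_+$, given by
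\[
2\bm g_+=(1-2\mu)(\bm k\cdot\bm\zeta)\bm f+2\mu\big[(\bm k\cdot\bm f)\bm\zeta+(\bm\zeta\cdot\bm f)\bm k\big].
\]
The vector product in (\ref{V}) vanishes for $i=j$, and an optical wave cannot be in resonance. So \emph{only one channel is open}, $\nu_1+\nu_2=\omega$.

This channel can be solved without expanding in $\mu$. Set $c=\omega=1$ for the moment, and let $\delta$ be the angle between $\bm k$ and $\hl$. With $z=\nu^2$ and $y=k^2$, the determinant of (\ref{free}) gives
\begin{multline}\label{disp}
z^3-[1+(3-2\mu)y]z^2\\
+\,y[1+(3-4\mu)y-2\mu\cos^2\delta]z=(1-2\mu)y^3.
\end{multline}
Put $\nu_1\nu_2=ry$, so that at resonance $z_1+z_2=1-2ry$. The sum of the roots gives $z_3=(3-2\mu+2r)y$. Their product then gives $r^2(3-2\mu+2r)=1-2\mu$. After removal of the factor $1+r$ this becomes
\begin{equation}\label{r}
2r^2=(1-2\mu)(1-r)\,.
\end{equation}
Thus $r$ does not depend on direction. It lies between $1/3$ and $1/2$, and $r=(\sqrt{17}-1)/8$ for $\mu=1/4$. We use the abbreviations
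\[
q=1-2r,\quad Q=r^2+(1-r)^2,\quad P=1+(1-r)^2.
\]
By (\ref{r}), $2\mu=q(1+r)/(1-r)$ and $z_3=2y/(1-r)$. The remaining Vieta relation fixes the resonance surface:
\begin{equation}\label{surf}
k^2=\frac{1+q\cos^2\delta}{(1+r)^2}\,.
\end{equation}
On it $(\nu_1-\nu_2)^2=1-4rk^2\ge(3r-1)^2/(1+r)^2$, so the two branches do not cross.

Choose the frame in which $\hk=(\sin\delta,0,\cos\delta)$. Substitution in (\ref{free}) shows that
\[
\bm e_j\propto\big(\sin\delta,\;it_j\sin\delta,\;(1-t_j^2)\cos\delta\big),\quad t_j=\frac{\nu_j}{y-\nu_j^2}\,.
\]
On the surface (\ref{surf}) one has $(y-\nu_1^2)(y-\nu_2^2)=qy\cos^2\delta$. Hence
\[
t_1t_2=\frac{r}{q\cos^2\delta}\,,\qquad t_1+t_2=\frac{1-r}{q\cos^2\delta}\,.
\]
The product $\bm e_1^*\times\bm e_2^*$ is parallel to $\big((1+t_1t_2)\cos\delta,\,-i(t_1+t_2)\cos\delta,\,-\sin\delta\big)$, and therefore to
\begin{equation}\label{w}
\bm w=(1-r)\bm f-q\sin\delta\,\hk\,,\quad |\bm w|^2=Q+q\cos^2\delta\,.
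\end{equation}
Using $\bm f\cdot\bm w=-q\sin^2\delta$, $\hk\cdot\bm w=r\sin\delta$ and $\hk\cdot\bm f=\sin\delta$, we obtain
\begin{equation}\label{gw}
\begin{split}
\bm g_+\cdot\bm w&=\mu k\sin\delta\;Z\,,\\
Z&=\bm f\cdot\bm\zeta-h\sin\delta\;\hk\cdot\bm\zeta\,,
\end{split}
\end{equation}
with $h=(1-r)/(1+r)$. Equations (\ref{V}) and (\ref{surf})--(\ref{gw}) determine $V_\nabla$ for any texture and any direction of $\bm k$.

We shall need the case $\bm k\perp\hl$. In ordinary units, $k=k_0\equiv\omega/[c(1+r)]$ and
\begin{align*}
\nu_1&=ck_0\,,&\bm e_1&=\hl\,,\\
\nu_2&=rck_0\,,&\bm e_2&=(1-r,\,ir,\,0)/\sqrt Q\,.
\end{align*}
Then $N_1=2ck_0$ and $N_2=2ck_0rP/Q$, which gives
\begin{equation}\label{Vperp}
|V_\nabla|=\frac{\mu c|Z|}{2\sqrt{rP}}\,,\quad\gamma_1=\frac{Dk_0^2}2\,,\quad\gamma_2=\frac QP\,\gamma_1\,.
\end{equation}
The group velocities $v_j=2\bm e_j^*\cdot K\bm e_j/(k_0N_j)$ are $v_1=c$ and $v_2=cr(3-2r)/P$. No third wave is resonant here. Indeed, $\nu_3=ck_0\sqrt{2/(1-r)}$ lies strictly between $\nu_2+\omega$ and $\nu_1+\omega$, since $2-(1-r)(1+2r)^2=(1+r)q^2>0$ and $r<1/2$.

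\medskip\noindent{\bf 3. Energy balance in an inhomogeneous texture}. Consider a planar texture, which depends only on $x=\hn\cdot\bm r$. The vector $\hl(x)$ is arbitrary. We assume that any container wall lies where the spin is not tipped, so that the wall does no work.

Now $\bm\zeta=\zeta\hn$ with $|\zeta|=|\hs'|$. In the frame of Sec.~2,
\[
\frac{|Z|^2}{|\hs'|^2}=\big[(1-h\sin^2\delta)n_1-h\sin\delta\cos\delta\,n_3\big]^2+n_2^2\,.
\]
The squares of the coefficients of $n_1$ and $n_3$ add up to $1-h(2-h)\sin^2\delta\le1$. Hence $|Z|\le|\hs'|$.

We also have $|\bm e_1\times\bm e_2|\le1$ and $\nu_1\nu_2=rc^2k^2$. Equations (\ref{V}), (\ref{w}) and (\ref{gw}) then give
\[
\frac{|V_\nabla|^2}{\gamma_1\gamma_2}\le\frac{\mu^2c^2|\hs'|^2\sin^2\delta}{D^2k^4\,r\,(Q+q\cos^2\delta)}\,.
\]
By (\ref{surf}), every factor on the right is largest at $\delta=\pi/2$. Therefore
\begin{equation}\label{local}
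\frac{|V_\nabla|}{\sqrt{\gamma_1\gamma_2}}\le{\cal C}\,\frac{c^3|\hs'|}{D\omega^2}\,,\qquad {\cal C}=\frac{\mu(1+r)^2}{\sqrt{rQ}}\,.
\end{equation}
For small anisotropy ${\cal C}\simeq9\mu/2$, and ${\cal C}=1.07$ for $\mu=1/4$. If $\hl\perp\hn$, all these inequalities become equalities for $\bm k\parallel\hl\times\hn$.

To pass from this local bound to the whole texture, regard the $b_j$ as fields and consider the total wave action ${\cal N}=\sum_j\int|b_j|^2d\bm r$. To first order in $\eps$, the Hamiltonian contains two kinds of terms. Terms of the type $b^*b$ describe propagation, refraction and conversion between branches, and they conserve ${\cal N}$. Terms of the type $bb$ can be removed by an $O(\eps)$ change of the amplitudes, except near the resonance surface. Thus
\begin{equation}\label{balance}
\dot{\cal N}=-2\sum_j\langle b_j,\gamma_jb_j\rangle+4\,{\rm Re}\,\langle b_1,V_\nabla b_2^*\rangle\,,
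\end{equation}
where $V_\nabla$ is cut off to a thin shell around (\ref{surf}). A wave keeps its frequency along a ray, so short waves do not turn into long ones.

The right side of (\ref{balance}) is a Hermitian form in $(b_1,b_2^*,b_3)$. Its symbol is negative definite if $|V_\nabla|^2<\gamma_1\gamma_2$ on the resonance surface at every $x$. A form with a uniformly negative definite symbol is negative for small $\eps$ (the G\aa rding inequality~\cite{Zw}). No short-wave perturbation can then grow, whatever its shape. Consequently, for \emph{every} planar texture and to leading order,
\begin{equation}\label{upper}
\Dc\le{\cal C}\,c^3\max|\hs'|/\omega^2\,.
\end{equation}

\medskip\noindent{\bf 4. Waves guided by the layer}. We now show that (\ref{upper}) is attained. Let $\hn=\hat{\bm x}$, and let $\hl=\hz$ near the point $x=0$ where $|\hs'|$ is largest. This is the Brinkman--Smith configuration in a layer parallel to the field.

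The optimal pair has $\bm k=k_0\hat{\bm y}$. Neither of its waves has a group velocity across the layer, so neither leaves the region of strongest pumping. The static part of $\bm g$ vanishes for this pair, because $\bar{\bm A}_x\parallel\hz$.

The spectrum is isotropic in the $xy$ plane. A transverse wave number $p=-i\partial_x$ therefore shifts $\nu_j$ by $\eta_jp^2$, with $\eta_j=v_j/2k_0$. The envelopes $\psi_1$ of $b_1$ and $\psi_2$ of $b_2^*$ obey
\begin{equation}\label{env}
\begin{split}
\dot\psi_1&=-(\gamma_1+i\eta_1p^2)\psi_1+|V_\nabla(x)|\psi_2\,,\\
\dot\psi_2&=-(\gamma_2-i\eta_2p^2)\psi_2+|V_\nabla(x)|\psi_1\,.
\end{split}
\end{equation}
We have absorbed the slowly varying phase of $V_\nabla$ in $\psi_2$. This produces only terms of higher order than those kept below.

Write $|V_\nabla|=V_0(1-x^2/2\lambda_0^2)$. By (\ref{Vperp}),
\begin{equation}\label{V0}
V_0=\frac{\mu c\max|\hs'|}{2\sqrt{rP}}=0.171\,c\max|\hs'|\,.
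\end{equation}
Near the threshold $V_0\approx\gamma\equiv\sqrt{\gamma_1\gamma_2}$. One combination of $\psi_1$ and $\psi_2$ then decays at the rate $\gamma_1+\gamma_2$. The other, $(\psi_1,\psi_2)=(\sqrt{\gamma_2},\sqrt{\gamma_1})\Psi$, is slow. Projection on it gives
\begin{equation}\label{osc}
\frac{\gamma_1+\gamma_2}{2\gamma}\,\dot\Psi=\Big[V_0-\gamma-\frac{V_0x^2}{2\lambda_0^2}+i\eta p^2\Big]\Psi\,,
\end{equation}
where
\[
\eta=\frac{\gamma_1\eta_2-\gamma_2\eta_1}{2\gamma}=\frac{c(1-r)(4r-1)}{4k_0\sqrt{PQ}}>0\,.
\]
Equation (\ref{osc}) has the localized solution
\[
\Psi=e^{\Lambda t-\kappa x^2/2}\,,\qquad \kappa=\frac{1+i}{2\lambda_0}\sqrt{\frac{V_0}\eta}\,,
\]
whose growth rate is given by
\begin{equation}\label{rate}
\frac{\gamma_1+\gamma_2}{2\gamma}\,{\rm Re}\,\Lambda=V_0-\gamma-\frac{\sqrt{V_0\eta}}{2\lambda_0}\,.
\end{equation}
The pair is confined by the profile of the pump, as in the gain guiding of optical beams~\cite{Kog}. The width of the mode is of order $\eps^{1/4}\lambda$, which is much larger than the wavelength and much smaller than the layer. On it $\eta_jp^2/V_0\sim\eps^{1/2}$. This justifies the expansions in (\ref{env}) and (\ref{osc}).

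Setting ${\rm Re}\,\Lambda=0$ and comparing with (\ref{upper}), we arrive at the main result. As $\eps,\eps_D\to0$,
\begin{equation}\label{main}
\boxed{\;\Dc=\frac{\mu(1+r)^2}{\sqrt{r[r^2+(1-r)^2]}}\;\frac{c^3\max|\nabla\hs|}{\omega_L^2}\;}
\end{equation}
with $r$ given by (\ref{r}). The last term of (\ref{rate}) gives the first correction. For $\mu=1/4$ it multiplies (\ref{main}) by $1-0.45\,[c/(\omega\lambda_0^2\max|\hs'|)]^{1/2}$.

The mode survives a slow variation of $\hl$, with $|\hl'|\ll|\hs'|$. Take $\bm k\parallel\hl(0)\times\hn$. Differentiating (\ref{disp}) shows that the lowest root increases with $\cos^2\delta$ and the middle root decreases. The operator $\eta p^2$ in (\ref{osc}) is therefore replaced by
\begin{equation}\label{twist}
\eta p^2+\eta'\big(\hk\cdot\hl'\,x+l_xp/k_0\big)^2+Fx\,,\quad\eta'>0\,.
\end{equation}
Here $F$ is the slope of the static frequency shifts that are of first order in the gradients. By the reflection $z\to-z$, these shifts are even in $\hl_\perp$, the part of $\hl$ normal to the field. The quadratic part of (\ref{twist}) is positive, so the oscillator remains confining. Completing the square shows that the linear term lowers the right side of (\ref{rate}) by at most $F^2\lambda_0^2/2V_0$. Thus (\ref{main}) holds whenever $\hl_\perp$, $|\hl'|/|\hs'|$ and $F\lambda_0/V_0$ are small.

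Equation (\ref{main}) also applies to a uniform spin supercurrent flowing normal to the field, for which the growing pair is a pair of plane waves. In that case $|\nabla\hs|=\sin\beta\,|\nabla\alpha|$, where $\beta$ is the tipping angle and $\alpha$ is the phase of precession. The current is unstable for $|\nabla\alpha|>D\omega_L^2/({\cal C}c^3\sin\beta)$.

\medskip\noindent{\bf 5. Threshold for the near-wall region}. We adopt the boundary condition of Ref.~\cite{BLV1}, $\hl\parallel\hn$, at a wall parallel to the field. It leads to the nonwetting texture of Bunkov, Timofeevskaya and Volovik~\cite{Wet}, whose thickness is
\[
\lambda=c_\perp/\sqrt{\omega\,\Delta\omega}\,.
\]
We consider small shifts, for which $\lambda\gg\xi_D\equiv c/\Omega_L$. The maximum slope can then be found without solving for the profile.

Let $\beta$ and $\beta_l$ be the tilts of $\hs$ and $\hl$ from $\hz$. The time-averaged dipole energy is given by Eq.~(11) of Ref.~\cite{BLV1}. It vanishes only in two valleys: $\beta_l=0$ with $\cos\beta\ge-1/4$, and $\beta=0$ with $\cos\beta_l\ge-1/4$. The wall lies in the second valley and the HPD at the end of the first. For $\lambda\gg\xi_D$ the texture follows the valleys. Going inward from the wall, $\hl$ first turns to $\hz$ while the spin stays untipped. After that the spin tips to $104^\circ$.

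In the valley $\beta_l=0$, averaging $-{\cal L}$ over time gives the energy density
\[
\tfrac12c_\perp^2|\hs'|^2+\tfrac12c^2a_z^2+\omega\Delta\omega\cos\beta\,,
\]
where $R_1^{-1}R_1'=\bm a\times$. This is the usual energy of a precessing domain~\cite{F85}. Its first integral, with $\cos\beta\to-1/4$ in the bulk, is
\begin{equation}\label{first}
c_\perp^2|\hs'|^2+c^2a_z^2=2\omega\Delta\omega\,(\cos\beta+\tfrac14)\,.
\end{equation}
In this valley $R_1$ is a rotation through the fixed Leggett angle, so $\bm a$ is perpendicular to the rotation axis. As $\beta\to0$ the axis tends to $\hz$, and $a_z\to0$. The slope is therefore largest next to the junction of the valleys:
\begin{equation}\label{slope}
\max|\hs'|=\sqrt{5/2}\,/\lambda\,.
\end{equation}

It remains to check the junction itself. There the dipole energy is $\Omega_L^2\beta^2\beta_l^2/10$, and the corner is rounded over a length $d\sim\sqrt{\lambda\xi_D}\ll\lambda$. Inside the corner $c_\perp^2\beta''=\Omega_L^2\beta_l^2\beta/5\ge0$. So the slope rises monotonically to (\ref{slope}) and does not overshoot.

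Beyond the corner $\beta_l$ has a Gaussian tail of width $d$. The maximum of the slope lies where the relative effect of this tail, of order $(\lambda\beta_l')^2$, is comparable with the decrease $d^2/\lambda^2$ given by (\ref{first}). Up to logarithms, at that point
\[
\lambda_0\sim\lambda\,,\quad\frac{|\hl'|}{|\hs'|}\sim\frac d\lambda\,,\quad\beta_l\sim\frac{F\lambda_0}{V_0}\sim\frac{d^2}{\lambda^2}\,.
\]
The guided mode is narrower than $d$ when $\eps_D\ll1$. All the conditions of Sec.~4 are thus satisfied, and
\begin{equation}\label{wall}
\Dc={\cal C}\sqrt{\frac52}\,\frac{c^3}{\lambda\omega_L^2}=1.95\,\frac{c^2\sqrt{\Delta\omega}}{\omega_L^{3/2}}\,,
\end{equation}
where the number refers to $\mu=1/4$. The range of validity is $\Omega_L^4/\omega_L^3\ll\Delta\omega\ll\Omega_L^2/\omega_L$.

The size $L$ of the cell does not enter (\ref{wall}). The balance over the whole cell, Eq.~(5) of Ref.~\cite{BLV2}, would replace $\max|\hs'|\sim1/\lambda$ by the volume average, which is of order $1/L$. For the present mechanism it would underestimate $\Dc$ by a factor of order $L/\lambda$. That balance presumes that the growing wave fills the cell, whereas the most unstable wave stays in the layer. For the same reason, the small volume of the layer~\cite{SF09} does not make it unimportant.

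\medskip\noindent{\bf 6. Magnetic field dependence: gradient \emph{vs.} dipole pumping}. Existing experiments have $\eps_D\gtrsim1$. We therefore consider the limit $\eps\to0$ at fixed $\eps_D$, and show that (\ref{wall}) remains a lower bound.

In the valley $\beta_l=0$ the dipole energy adds $\Omega_L^2\bm m(\bm m\cdot\bm u)$ to the left side of (\ref{eom}). Here $\bm m$ is the precessing rotation axis of $R_0$, with $m_z^2=(1+4\cos\beta)/5$. The first harmonic of this term couples the pair of Sec.~4 with the amplitude
\begin{equation}\label{VD}
|V_D|=\frac{q(1+r)}{4\sqrt{rP}}\,\frac{\Omega_L^2}{\omega}\,|m_zm_\perp|\,.
\end{equation}
For small $\mu$ this becomes
\[
\frac{\sqrt{10}}{25}\,\frac{\mu\Omega_L^2}{\omega}\sqrt{(1-\cos\beta)(1+4\cos\beta)}\,,
\]
which is Eq.~(36) of Ref.~\cite{SF09} at $\delta=\pi/2$. That result was obtained in different variables, so the agreement checks our polarizations and normalization.

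The amplitude $V_D$ is even in $\bm k$, while $V_\nabla$ is odd. Hence for at least one of the two directions $\pm\hat{\bm y}$,
\begin{equation}\label{quad}
|V|^2\ge|V_\nabla|^2+|V_D|^2\,.
\end{equation}
The dipole term cannot cancel the gradient term.

The dipole energy also adds to (\ref{env}) frequency shifts of order $\Omega_L^2/\omega$, which depend on $x$. At any chosen point $x_0$ their sum can be compensated by a small change of $k_0$. Take a packet around $x_0$ whose width is a small fixed fraction of $\lambda$. Its transverse wave number grows at most as $p\sim ct/\lambda^2$, so the terms $\eta_jp^2$ are negligible for $t\ll\eps^{-1/2}\lambda/c$. During this time the packet grows at a rate of order $c/\lambda$, provided $|V(x_0)|>\gamma$. Its amplification is thus unbounded as $\eps\to0$. Choosing $x_0$ close to the junction, we conclude that the threshold is not below the value (\ref{wall}), which we now denote by $\Dc^\nabla$.

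At the tipping angle $104^\circ$, Eqs.~(37) and (39) of Ref.~\cite{SF09} give the bulk threshold $\Dc^{\rm SF}=\mu\Omega_L^2c^2/2\omega_L^3$. For $\mu=1/4$ and $\bar a=0.07$,
\begin{equation}\label{ratio}
\frac{\Dc^\nabla}{\Dc^{\rm SF}}\approx\frac{13.5}{\eps_D}\,,\qquad\frac{\Dc^\nabla}{\Dc^{\rm BLV}}\approx\frac{6.0}{\eps_D}\,.
\end{equation}
Both ratios grow without limit with the field. The strong-field law is $1/\Dc\propto\omega_L^2$ at fixed texture, and $1/\Dc\propto\omega_L^{3/2}$ at fixed frequency shift.

For an estimate we use the 31~bar parameters of Ref.~\cite{BLV2}, $\Omega_L/2\pi=316$~kHz and $c=1.22\times10^3$~cm/s. We take $\omega_L/2\pi=3$~MHz and the typical thickness $\lambda=10^{-2}$~cm quoted in Ref.~\cite{SF09}. Then $\eps=0.0065$ and $\eps_D=1.7$, and the ratios (\ref{ratio}) are about 8 and 3.5.

It follows that the fit (\ref{cubic}) at 3~MHz is compatible with a nonwetting layer only if $\lambda\gtrsim0.035$~cm, that is, $\Delta\omega/2\pi\lesssim8$~Hz. If the shifts in Ref.~\cite{Lee} were larger, then either the layer did not form or the damping was stronger than that used in the fit. We have not reanalyzed those data and cannot choose between these possibilities.

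\medskip\noindent{\bf Discussion}. In a strong field the stability of a precessing texture is controlled by its steepest layer. Equation (\ref{main}) gives the threshold with a calculated coefficient and a known first correction. It has the form of the estimate $\max V\simeq\max\gamma$ of Ref.~\cite{BLV2}, but it involves a different pump and does not require equal pumping and damping volumes. A direct test is the dependence $\Dc\propto\sqrt{\Delta\omega}$ in (\ref{wall}). In continuous NMR the shift can be varied at fixed field, and the bulk threshold is almost independent of a small shift.

The calculation is linear and asymptotic, and it treats the layer as unbounded along $\bm k$. In a long layer with absorbing ends, self-excitation requires the stronger condition $2V_0>\sqrt{v_1v_2}\,(\gamma_1/v_1+\gamma_2/v_2)$ for counterpropagating waves~\cite{Kroll}. For our pair this lowers $\Dc$ by 3\%. If the damping is not scalar diffusion, the increment (\ref{V0}) is unchanged and should be compared with the appropriate $\sqrt{\gamma_1\gamma_2}$.

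Two cases remain incomplete. When $\hl$ turns as fast as $\hs$, or when the layer is normal to the field, we have the increment and the upper bound (\ref{upper}) but not the exact threshold. When $\eps_D\sim1$, we have only the lower bound of Sec.~6.

\end{document}
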